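\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Holes in Gaussian peaks: the second order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What lies beyond the large deviation estimate for the probability that a Gaussian random field exceeds a high level $u$ on one compact set and stays under $ru$ on another? We find the next term in the logarithm of this probability, with its constant, for fields whose spectral density has a regularly varying tail. The term is an integral of a fractional power of the density of the optimal measure. No regularity of that measure, and no Markov property, is needed. We also find the second term for spherical holes of arbitrary position and radius in isotropic fields.
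\end{abstract}

\section{Introduction}

Let $X=(X(t),\,t\in T)$ be a centered Gaussian random field with continuous paths on a compact set $T\subset\R^d$. For large $u$, the set where $X$ exceeds $u$ rarely has a hole. Adler and Samorodnitsky \cite{AS} measured how rarely by the probabilities
\[
\Psi_\cC(u;r)=P\bigl(\text{for some $(K_1,K_2)\in\cC$, $X>u$ on $K_1$ and $X<ru$ on $K_2$}\bigr),
\]
where $0<r\le1$ and $\cC$ is a collection of pairs of compact subsets of $T$. We keep their notation. For a single pair we write $\Psi_{K_1,K_2}$. When $K_1$ ranges over the boundaries of all balls in $T$, we write $\Psi_{\rm sp;c}$ if $K_2$ is the center of the ball, and $\Psi_{\rm sp}$ if $K_2$ may be any one point of the ball.

Let $D_\cC(r)$ be the least squared norm of a function $w$ in the reproducing kernel Hilbert space (RKHS) of $X$ such that $w\ge1$ on $K_1$ and $w\le r$ on $K_2$ for some pair in $\cC$. The main result of \cite{AS}, Theorem 2.1 there, says that for $\cC$ compact in the Hausdorff distance
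\begin{equation}\label{e:AS}
-\tfrac12D_\cC(r-)u^2+o(u^2)\le\log\Psi_\cC(u;r)\le-\tfrac12D_\cC(r)u^2+o(u^2).
\end{equation}

The refinements of \eqref{e:AS} that we know of concern high minima, that is, the case $K_2=\emptyset$, whose leading term is due to \cite{AMS}. They depend on the optimal measure of the dual problem. Exact asymptotics have been found in many cases where this measure has finite support, by Chakrabarty and Samorodnitsky \cite{CS} and by D\k{e}bicki, Hashorva and Novikov \cite{DHN}. Less is known when it has a density. For a class of Markov processes on an interval, Wu, Chakrabarty and Samorodnitsky \cite[Theorem 3.1]{WCS} placed the correction between two multiples of $u^{2/3}$. For fractional Brownian motion of index $\nu<1/2$, \cite[Proposition 2.2]{DHN} placed it between two multiples of $u^{1/(1+\nu)}$. These arguments use a small ball probability in the supremum norm for one bound and in the $L^1$ norm for the other, and the resulting constants do not match.

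In this paper we determine the correction, constant included, in every dimension and for every finite degree of smoothness. For instance, if $X$ is a Mat\'ern field of smoothness $\nu>0$ and $K_1,K_2$ are disjoint compact subsets of a $k$-dimensional $C^1$ manifold, then
\begin{equation}\label{e:intro}
\log\Psi_{K_1,K_2}(u;r)=-\frac{u^2}2D_{K_1,K_2}(r)-\Bigl(\kappa_{k,\nu}\int m(t)^{\frac k{k+\nu}}\,dt+o(1)\Bigr)u^{\frac k{k+\nu}}.
\end{equation}
Here $m$ is the density of the absolutely continuous part of the optimal measure, and $\kappa_{k,\nu}\in(0,\infty)$ depends only on $k$ and $\nu$. For $k=d$ the two disjoint compact sets are arbitrary. The constant $\kappa_{k,\nu}$ is defined by a limit, which we can evaluate only for $k=1$, $\nu=1/2$. We do not obtain asymptotic equivalents of the probabilities themselves.

Section \ref{s:exact} replaces \eqref{e:AS}, for one pair and any Gaussian field, by an identity valid at every level. It also shows that the gap in \eqref{e:AS} cannot be closed for general compact collections. Section \ref{s:cost} analyzes the new term in the identity, and Section \ref{s:main} deduces our main result, Theorem \ref{t:main}, which contains \eqref{e:intro}. Section \ref{s:iso} treats spherical holes in isotropic fields. There we also prove that for the planar Ornstein--Uhlenbeck field the cheapest such hole is centered, a question studied numerically in \cite{AS}.

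\section{An exact formula}\label{s:exact}

We use the Cameron--Martin formula, Fernique's theorem, and the fact that the support of a centered Gaussian law is the closure of its RKHS; see \cite{Bo}. We also use two inequalities. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave; in particular, Gaussian measures are log-concave. By the Gaussian correlation inequality \cite{Ro}, a centered Gaussian measure of an intersection of closed symmetric convex sets is at least the product of their measures.

Let $Y$ be a centered Gaussian field on a set $K$. For $f:K\to[0,\infty)$ define
\[
J_K(Y,f)=\sup_{F\subset K\text{ finite}}\ \sup_{\lambda\in\R^F}\ -\log E\Bigl[e^{\sum_{t\in F}\lambda_tY(t)}\,\one(Y\ge-f\text{ on }F)\Bigr]\in[0,\infty].
\]
One may think of $J_K(Y,f)$ as the cost of keeping $Y$ above $-f$ without moving its mean. It is a one-sided analogue of the small ball function
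\[
\phi_K(Y,\eps)=-\log P\bigl(\sup\nolimits_K|Y|\le\eps\bigr).
\]
Write $Y\preceq Y'$ if the covariance of $Y'$ minus that of $Y$ is nonnegative definite.

\begin{lemma}\label{l:J}
(a) $J_K(Y,f)$ is nondecreasing in $K$, and nonincreasing and convex in $f$. For $c>0$, $J_K(cY,cf)=J_K(Y,f)$.

(b) If $K$ is partitioned into finitely many sets on which the restrictions of $Y$ are independent, then $J$ is additive over the partition.

(c) If $Y,Y'$ are independent, then $J_K(Y+Y',f+\eps)\le J_K(Y,f)+\phi_K(Y',\eps)$. In particular, $J_K(Y,\eps)\le\phi_K(Y,\eps)$.

(d) If $Y\preceq Y'$, then $J_K(Y,f)\le J_K(Y',f)$.

(e) Let $\delta>0$ and $c_\delta=(1-(1+\delta)^{-2})^{1/2}$. For any jointly Gaussian $Y,Y'$,
\[
J_K\bigl(Y+Y',(1+\delta)f+\eps\bigr)\le J_K(Y,f)+\phi_K(Y',c_\delta\eps).
\]
\end{lemma}

\begin{proof}
Enlarging $F$ and extending $\lambda$ by zero decreases the expectation in the definition. We may therefore assume that $K=F$ is finite. Let $\Sigma$ be the covariance matrix of $Y$. The expectation equals $e^{\lambda\cdot\Sigma\lambda/2}P(Y+\Sigma\lambda\ge-f)$, which is log-concave in $f$. This gives convexity. The rest of (a), and (b), are immediate. For (c), restrict the expectation to $\{Y\ge-f\}\cap\{\max|Y'|\le\eps\}$, and note that by symmetry
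\[
E\bigl[e^{\lambda\cdot Y'}\one(\max|Y'|\le\eps)\bigr]\ge P(\max|Y'|\le\eps).
\]

For (d), suppose first that $\Sigma$ is invertible and $f>0$. The expectation then tends to infinity with $|\lambda|$, so it has a minimizer $\lambda$. Put $p(y)=e^{\lambda\cdot y}\one(y\ge-f)$. Minimality gives $E[Yp(Y)]=0$. The function $x\mapsto Ep(Y+x)$ is positive, smooth and log-concave, and its gradient at the origin is $\Sigma^{-1}E[Yp(Y)]=0$. Hence it is largest at the origin. Since $Y'$ is distributed as $Y$ plus an independent vector,
\[
e^{-J_K(Y',f)}\le Ep(Y')\le Ep(Y)=e^{-J_K(Y,f)}.
\]
In general, let $Z$ be an independent standard normal vector. For $\eta,\eps>0$, the case just treated and (c) give
\[
J_K(Y+\eta Z,f+\eps)\le J_K(Y'+\eta Z,f+\eps)\le J_K(Y',f)+\phi_K(\eta Z,\eps).
\]
Fix $\lambda$ and let $\eta\to0$, then $\eps\to0$. The constraint sets are closed, so the reverse Fatou lemma yields $E[e^{\lambda\cdot Y}\one(Y\ge-f)]\ge e^{-J_K(Y',f)}$, as required.

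Finally, $(x+y)^2\le(1+\delta)^2x^2+c_\delta^{-2}y^2$. Thus $Y+Y'\preceq(1+\delta)Y+c_\delta^{-1}Y''$, where $Y''$ is an independent copy of $Y'$. Now (e) follows from (d) and (c).
\end{proof}

Part (d) is a one-sided substitute for Anderson's inequality, and (e) is modeled on the correlation inequality of Li \cite{Li}. That centering can replace symmetry is a known theme in Gaussian convexity. See \cite{NT}, and see \cite{PP} for the link between a vanishing barycenter and a maximal translate.

Suppose now that $K$ is compact and $Y$ is continuous. Let $\cL$ be the closed linear span of the variables $Y(t)$ in $L^2$. The RKHS $\cH$ of $Y$ consists of the functions $w_H(t)=E(HY(t))$, $H\in\cL$, with $\|w_H\|^2=EH^2$.

\begin{theorem}\label{t:exact}
Let $G\in C(K)$ satisfy $P(Y>G\text{ on }K)>0$. Then
\begin{equation}\label{e:exact}
-\log P(Y>G\text{ on }K)=\min_{w\in\cH,\ w\ge G}\Bigl\{\tfrac12\|w\|^2+J_K(Y,w-G)\Bigr\}.
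\end{equation}
The minimum is attained at $w(t)=E(Y(t)\mid Y>G\text{ on }K)$. The probability is unchanged if $>$ is replaced by $\ge$.
\end{theorem}

\begin{proof}
The function $x\mapsto P(Y\ge G+x)$ is log-concave and is positive near $0$. It is thus continuous at $0$, which proves the last claim. Next, for continuous $f\ge0$,
\begin{equation}\label{e:Jcont}
e^{-J_K(Y,f)}=\inf_{H\in\cL}E\bigl[e^H\one(Y\ge-f\text{ on }K)\bigr].
\end{equation}
Indeed, we may let $F$ increase to a dense set with $\lambda$ fixed, and $H\mapsto e^H$ is continuous from $\cL$ to $L^1$.

Let $w=w_B\ge G$. By the Cameron--Martin formula,
\[
P(Y\ge G)=e^{-\|w\|^2/2}\,E\bigl[e^{-B}\one(Y\ge G-w)\bigr].
\]
With \eqref{e:Jcont}, this proves ``$\le$'' in \eqref{e:exact}.

Now let $B$ be the orthogonal projection of $\one(Y\ge G)/P(Y\ge G)$ onto $\cL$. Then $w=w_B$ is the conditional mean, and $w\ge G$. Let $Q$ be the probability measure with density proportional to $e^{-B}\one(Y\ge G-w)$. Under $Q$, the field $Y+w$ has the law of $Y$ given $Y\ge G$, so $Y$ has mean zero. By Jensen's inequality, $E_Qe^H\ge1$ for every finite linear combination $H$ of values of $Y$, and hence for every $H\in\cL$. This says that the infimum in \eqref{e:Jcont}, with $f=w-G$, is attained at $-B$. Equality follows.
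\end{proof}

For disjoint compact sets $K_1,K_2$ we put, from now on,
\begin{equation}\label{e:Y}
K=K_1\cup K_2,\qquad\chi=\one_{K_1}-\one_{K_2},\qquad Y=\chi X,\qquad g=\one_{K_1}-r\one_{K_2}.
\end{equation}
Then $\Psi_{K_1,K_2}(u;r)=P(Y>ug\text{ on }K)$, and Theorem \ref{t:exact} applies whenever this is positive.

\begin{remark}
For finite $\cC$, the lower bound in \eqref{e:AS} is always an equality. It suffices to consider one pair. If $D_{K_1,K_2}(r')<\infty$ for some $r'<r$, the two bounds agree by \cite[Remark 2.5]{AS}. Otherwise the RKHS misses the open set that defines the event, and the probability is zero.
\end{remark}

For infinite collections both bounds can be attained by one field, so any refinement of \eqref{e:AS} requires some assumptions.

\begin{example}
Choose integers $N_j\ge3$ with $\log N_{j+1}\ge\exp(2\log^2N_j)$. Split the positive integers into consecutive blocks of lengths $N_j$, and let $\eps_n=1/\log N_j$ on the $j$th block. With $\zeta,Z_1,Z_2,\dots$ independent standard normal variables, set
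\[
X(2)=\zeta,\qquad X(0)=r\zeta,\qquad X(1/n)=r\zeta+\eps_n(\zeta-Z_n).
\]
By the Borel--Cantelli lemma, $X$ is continuous on $T=\{0,2\}\cup\{1/n:n\ge1\}$. Let $\cC$ be the compact collection of pairs $(\{2\},\{t\})$, $t\ne2$. Then $D_\cC(r)=1$, $D_\cC(r-)=2$, and
\[
\Psi_\cC(u;r)=P\bigl(\zeta>u,\ Z_n>\zeta+r(\zeta-u)/\eps_n\text{ for some }n\bigr).
\]
For $u=(\log N_j)^{1/2}$, the event occurs if $u<\zeta<u+u^{-2}$ and some $Z_n$ in block $j$ exceeds $u+2$. The latter has probability tending to one. So $u^{-2}\log\Psi_\cC\to-1/2$ along this sequence.

For $u=\log N_j$, the first $j$ blocks contribute at most $jN_je^{-u^2}$. The later blocks require $u<\zeta<u+S/r$, where $S$ is the supremum of $\eps_n|Z_n|$ over those blocks. This has probability at most $ES/r\le C(\log N_{j+1})^{-1/2}\le Ce^{-u^2}$. So $u^{-2}\log\Psi_\cC\to-1$ along the second sequence.
\end{example}

\section{The cost of fluctuations}\label{s:cost}

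We now study $J_K(Y,f)$ for small $f$, in the setting \eqref{e:Y}. The set $K_2$ may be empty. We make two assumptions.

\medskip\noindent
\textbf{(A1)} $X=X_0+X_1$, where $X_0,X_1$ are centered, jointly Gaussian fields on $\R^d$. The field $X_1$ has $C^\infty$ paths. The field $X_0$ is continuous and stationary, and outside some ball its spectral measure has a density
\[
s(\xi)\sim A_{d,\nu}|\xi|^{-d}\sigma(1/|\xi|)^2\quad(|\xi|\to\infty),\qquad A_{d,\nu}=\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)},
\]
where $\sigma$ is regularly varying at $0$ with index $\nu>0$.

\medskip\noindent
\textbf{(A2)} $K$ is contained in an embedded $C^1$ submanifold $M$ of $\R^d$, not necessarily connected, of dimension $k\in\{1,\dots,d\}$.

\medskip
The Mat\'ern field, with spectral density $A_{d,\nu}(1+|\xi|^2)^{-\nu-d/2}$, has $\sigma(\ell)=\ell^\nu$. For $\nu=1/2$ it is the Ornstein--Uhlenbeck field, with covariance $e^{-|t|}$.

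We write $dt$ and $|B|$ for $k$-dimensional volume on $M$. Let $N(B,\ell)$ be the least number of balls of radius $\ell$ that cover $B$. A maximal $\ell$-separated subset shows that, for $B\subset K$ and small $\ell$,
\begin{equation}\label{e:cover}
N(B,\ell)\le C\ell^{-k}\,\bigl|\{t\in M:\operatorname{dist}(t,B)\le\ell\}\bigr|.
\end{equation}
In particular $N(K,\ell)\le C\ell^{-k}$ for $\ell\le1$.

We compare $X$ with fields of finite range, using a standard decomposition of a power into scales; compare \cite{HS}. Fix a real radial $\psi\in C^\infty(\R^d)$, supported in the ball of radius $1/2$ and normalized so that
\[
\int_0^\infty x^{d+2\nu-1}|\hat\psi(x\xi)|^2\,dx=A_{d,\nu}|\xi|^{-d-2\nu}=:q(\xi).
\]
For $L>1$, let $q_L(\xi)$ be the same integral over $[1/L,L]$. It is bounded and rapidly decreasing, and $q_L\uparrow q$ locally uniformly off the origin. Let $W_L$ be the stationary Gaussian field with spectral density $q_L$. It is smooth and isotropic, and its covariance vanishes at distances $\ge L$. Put
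\[
W_{L,\ell}=W_L(\cdot/\ell),\qquad Y_\ell=Y/\sigma(\ell),\qquad U_\delta f=(1+\delta)f+\delta.
\]

\begin{lemma}\label{l:compare}
Let $\delta>0$. The following hold as $\ell\to0$, uniformly in $f\ge0$.

(a) $J_K(Y_\ell,\delta)=O(\ell^{-k})$.

(b) For every $L$, $J_K(W_{L,\ell},U_\delta f)\le J_K(Y_\ell,f)+o(\ell^{-k})$.

(c) There is $L$ such that, for all small $\ell$, $J_K(Y_\ell,U_\delta f)\le J_K(W_{L,\ell},f)+\delta\ell^{-k}$.
\end{lemma}

\begin{proof}
For a standard normal $Z$ and any $p>0$, we have $-\log P(|Z|\le y)\le C_py^{-p}$ for all $y>0$. By the correlation inequality, centered jointly Gaussian variables $\zeta_i$ therefore satisfy
\begin{equation}\label{e:sidak}
-\log P(|\zeta_i|\le y_i\text{ for all }i)\le C_p\sum_i(\Var\zeta_i)^{p/2}y_i^{-p}.
\end{equation}

Multiply $X_1$ by a smooth cutoff equal to one on $K$, and expand it in a Fourier series on a large cube. By Fernique's theorem, the variances of the coefficients decay faster than any power. Taking $y_i$ proportional to $\eps(1+|i|)^{-d-1}$ in \eqref{e:sidak} gives $\phi_K(X_1,\eps)=O(\eps^{-p})$ for every $p>0$. Hence $\phi_K(X_1/\sigma(\ell),\eps)=o(\ell^{-k})$ for fixed $\eps$. Since $\delta$ is arbitrary, Lemma \ref{l:J}(e) lets us assume that $X_1=0$.

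The sign $\chi$ causes no difficulty. Multiplication by $\chi$ preserves $\preceq$ and $\phi_K$, and it preserves the law of $W_{L,\ell}$ on $K$ once $L\ell<\operatorname{dist}(K_1,K_2)$.

Let $V$ be a stationary field of variance $v^2$, with spectrum in the ball of radius $1/\lambda\ge1$. We claim that for every $p>0$
\begin{equation}\label{e:band}
\phi_K(V,\eps)\le C_p\lambda^{-k}(v/\eps)^p.
\end{equation}
Cover $K$ by $C\lambda^{-k}$ balls of radius $\lambda$ with centers $t_i$. Each variable $\lambda^{|\alpha|}\partial^\alpha V(t_i)$ has variance at most $v^2$. If each is bounded in absolute value by $2^{|\alpha|}e^{-2d}\eps$, the Taylor series of $V$ gives $\sup_K|V|\le\eps$. So \eqref{e:band} follows from \eqref{e:sidak}.

Fix a large $R_0$, and let $j_0$ be the least integer with $2^{j_0}\ge R_0\ell$. Split $X/\sigma(\ell)$ into independent stationary fields $V_j$, $j\ge j_0$. Here $V_j$ carries the frequencies $2^{j-1}<\ell|\xi|\le2^j$, except that $V_{j_0}$ carries all of $\ell|\xi|\le2^{j_0}$. By (A1) and Potter's bounds \cite[Theorem 1.5.6]{BGT},
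\[
\Var V_j\le C\,\frac{\sigma(2^{-j}\ell)^2}{\sigma(\ell)^2}\le
\begin{cases}C2^{-j\nu},&j\ge0,\\ C2^{4|j|\nu},&j<0.\end{cases}
\]
Apply \eqref{e:band} with $\lambda=2^{-j}\ell$, taking $p=4k/\nu$ for $j\ge0$ and $p=k/(4\nu)$ for $j<0$. We get
\[
\phi_K\Bigl(V_j,\frac{\delta}{4(1+j^2)}\Bigr)\le C_\delta\,2^{-|j|k/4}\ell^{-k}.
\]
Since $\sum_j(1+j^2)^{-1}<4$, summing over $j$ proves (a). It also shows that $V=\sum_{|j|>n}V_j$ satisfies $\phi_K(V,\delta)\le\delta\ell^{-k}$ for a sufficiently large fixed $n$.

On $|\xi|>R_0\ell$, the field $X(\ell\,\cdot)/\sigma(\ell)$ has spectral density $s_\ell(\xi)=\ell^{-d}s(\xi/\ell)/\sigma(\ell)^2$. Regular variation gives
\begin{equation}\label{e:sl}
s_\ell\to q\ \text{ locally uniformly off }0,\qquad s_\ell(\xi)\ge C^{-1}\min\bigl(|\xi|^{-d-\nu},|\xi|^{-d-4\nu}\bigr).
\end{equation}
For large $L$ and small $\ell$ we thus have $s_\ell\le(1+\delta)^2q_L$ on $2^{-n-1}\le|\xi|\le2^n$. Hence $X/\sigma(\ell)\preceq(1+\delta)W_{L,\ell}+V$, with independent summands. Parts (c) and (d) of Lemma \ref{l:J} now prove (c).

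For (b), fix $L$. By the lower bound in \eqref{e:sl}, $q_L\le s_\ell$ at those $|\xi|>R_0\ell$ that lie outside a fixed annulus. On the annulus, $q_L\le q\le(1+\delta)^2s_\ell$ for small $\ell$. Therefore $W_{L,\ell}\preceq(1+\delta)X/\sigma(\ell)+V'$, where $V'$ is an independent copy of the part of $W_{L,\ell}$ with frequencies $|\xi|\le R_0$. Its variance is $O(\ell^d)$, so $\phi_K(V',\delta)\to0$ by \eqref{e:band}. This proves (b).
\end{proof}

Let $Q_n=[0,n]^k\times\{0\}\subset\R^d$, for real $n>0$. For $a>0$ set
\begin{equation}\label{e:jL}
j_L(a)=\sup_n\frac{J_{Q_n}(W_L,a)}{(n+L)^k}=\lim_{n\to\infty}\frac{J_{Q_n}(W_L,a)}{n^k}.
\end{equation}
The second equality follows from Lemma \ref{l:J}(b), since $Q_N$ contains $\lfloor N/(n+L)\rfloor^k$ translates of $Q_n$ at mutual distances at least $L$. Such arguments are familiar from the theory of small ball constants; see \cite{LS}.

By Lemma \ref{l:J}(d), $j_L$ increases to a limit $j$ as $L\to\infty$. For $\lambda>0$, a change of variables in $q_L$ gives $\lambda^{-\nu}W_L(\lambda\,\cdot)\preceq W_{L'}$ with $L'=L\max(\lambda,1/\lambda)$. Hence $\lambda^kj(\lambda^\nu a)\le j(a)$ for all $\lambda$ and $a$. Replacing $\lambda$ by $1/\lambda$ gives equality, so
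\begin{equation}\label{e:c}
j(a)=c_*a^{-k/\nu}.
\end{equation}
Here $c_*>0$, because $J_{Q_1}(W_L,1)\ge-\log P(W_L(0)\ge-1)>0$.

\begin{theorem}\label{t:gamma}
The constant $c_*$ is finite and depends only on $k$ and $\nu$. Under (A1) and (A2) the following hold as $\ell\to0$.

(a) Let $B_1,\dots,B_p\subset K$ be disjoint Borel sets of positive volume, and let $a_i\in(0,\infty)$. If continuous functions $f_\ell\ge0$ satisfy $\limsup\int_{B_i}f_\ell\,dt\le a_i|B_i|$ for each $i$, then
\[
\liminf\ell^kJ_K(Y_\ell,f_\ell)\ge c_*\sum_i|B_i|\,a_i^{-k/\nu}.
\]

(b) If $a:K\to(0,\infty)$ is continuous, then
\[
\limsup\ell^kJ_K(Y_\ell,a)\le c_*\int_Ka(t)^{-k/\nu}\,dt.
\]
\end{theorem}

\begin{proof}
By an $\eta$-patch, $0<\eta<1$, we mean a set $\Phi(Q)\subset M$, where $Q\subset\R^k$ is a closed cube and, in suitable orthonormal coordinates, $\Phi(x)=(x,\gamma(x))$ with $\|D\gamma\|\le\eta$. The map $\Phi$ does not decrease distances, and its Jacobian lies between $1$ and $(1+\eta)^k$. By Vitali's covering theorem, a relatively compact open subset of $M$ can be filled, up to an arbitrarily small volume, with finitely many disjoint $\eta$-patches.

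If $x+\ell Q_n\subset Q$, put $W^x(t)=W_{L,\ell}(\Phi(x+\ell t))$ for $t\in Q_n$. By stationarity and isotropy, $W^x$ has the law of $W_L(t+e(t))$ for a deterministic $e$ with $|e(t)|\le\eta n\sqrt k$. Given $L,n,\delta$, the continuity of $W_L$ and Lemma \ref{l:J}(e) allow us to choose $\eta$ so small that
\begin{equation}\label{e:flat}
J_F(W_L,U_\delta f)\le J_F(W^x,f)+\delta,\qquad J_F(W^x,U_\delta f)\le J_F(W_L,f)+\delta
\end{equation}
for all $\eta$-patches, all $x$ and $\ell$, all $F\subset Q_n$ and all $f\ge0$.

We start with (a), allowing $c_*=\infty$ for the moment. Fix $L,n,\delta$ and a nonempty finite set $F\subset Q_n$. Choose finitely many disjoint patches for which \eqref{e:flat} holds, and regard $\Phi$ as one map on the disjoint union of their base cubes. We can arrange that $|\Phi^{-1}(B_i)|>|B_i|/(1+\delta)$ for every $i$.

Let $E_i$ be the set of $x$ for which $x+\ell Q_n$ lies in a base cube and $\Phi(x+\ell F)\subset B_i$. These sets are disjoint. Since $F$ is finite and translation is continuous in $L^1$, we have $|E_i|\to|\Phi^{-1}(B_i)|$.

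Fix $z\in[0,(n+L)\ell)^k$, and let $x$ run over the points of $\bigcup_iE_i$ in the grid $z+(n+L)\ell\mathbb Z^k$. For small $\ell$, the sets $\Phi(x+\ell F)$ are at mutual distances at least $L\ell$, so the restrictions of $W_{L,\ell}$ to them are independent. Apply Lemma \ref{l:J}(a),(b) and \eqref{e:flat}, and integrate over $z$. With $f^x(t)=f_\ell(\Phi(x+\ell t))$, the result is
\begin{equation}\label{e:avg}
(n+L)^k\ell^kJ_K(W_{L,\ell},U_\delta f_\ell)\ge\sum_i\int_{E_i}\bigl[J_F(W_L,U_\delta^2f^x)-\delta\bigr]\,dx.
\end{equation}
For each $t\in F$ and small $\ell$,
\[
\frac1{|E_i|}\int_{E_i}f^x(t)\,dx\le\frac1{|E_i|}\int_{B_i}f_\ell\le(1+\delta)a_i.
\]
The function $J_F(W_L,\cdot)$ is finite, convex and nonincreasing on $(0,\infty)^F$, and hence also continuous there. Jensen's inequality in \eqref{e:avg} and Lemma \ref{l:compare}(b) give
\[
\liminf\ell^kJ_K(Y_\ell,f_\ell)\ge\sum_i\frac{|B_i|}{(n+L)^k}\Bigl[\frac{J_F(W_L,U_\delta^3a_i)}{1+\delta}-\delta\Bigr].
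\]
Let $\delta\to0$, take the supremum over $F$, then let $n\to\infty$ and $L\to\infty$. This proves (a).

Applying (a) with $K=Q_1$ and $f_\ell=1$, and comparing with Lemma \ref{l:compare}(a), we see that $c_*<\infty$.

For (b), extend $a$ to a continuous function on $\R^d$ that is bounded away from zero. Let $O$ be a relatively compact open neighborhood of $K$ in $M$. Fix $\delta$, take $L$ from Lemma \ref{l:compare}(c), and let $n\ge L$. Fill $O$, up to volume less than $1/n$, with disjoint patches for which \eqref{e:flat} holds. In each base cube take all the cubes $x+\ell Q_n$ with $x\in(n+L)\ell\mathbb Z^k$ that fit. Call their images cells, let $\Gamma$ be the union of the cells, and put $K'=K\setminus\Gamma$.

The corridors between the cells, widened by $\ell$, occupy a fraction $O(L/n)$ of each patch. The part of $K$ outside the interiors of the patches is compact and has volume less than $1/n$. So \eqref{e:cover} gives $N(K',\ell)\le CLn^{-1}\ell^{-k}$ for small $\ell$, with $C$ independent of $n$.

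Apply Lemma \ref{l:J}(e) on $K\cup\Gamma$ to the fields $W_{L,\ell}\one_\Gamma$ and $W_{L,\ell}\one_{K'}$:
\[
J_K(W_{L,\ell},U_\delta^2a)\le J_\Gamma(W_{L,\ell},U_\delta a)+\phi_{K'}(W_{L,\ell},c_\delta\delta).
\]
By the correlation inequality and stationarity, the last term is at most $N(K',\ell)$ times a constant depending only on $L$ and $\delta$. For small $\ell$, the first term on the right is additive over the cells. By \eqref{e:flat}, \eqref{e:jL} and \eqref{e:c}, a cell $\Delta$ contributes at most
\[
(n+L)^kc_*(\min\nolimits_\Delta a)^{-k/\nu}+\delta.
\]
These bounds form a Riemann sum over the base cubes. Using Lemma \ref{l:compare}(c), and letting $\ell\to0$ and then $n\to\infty$, we obtain
\[
\limsup\ell^kJ_K(Y_\ell,U_\delta^3a)\le c_*\int_Oa^{-k/\nu}\,dt+\delta|O|+\delta.
\]
Replace $a$ by $U_\delta^{-3}a$, let $\delta\to0$, and shrink $O$ to $K$. This proves (b).

Finally, (a) and (b) show that $c_*=\lim_{\ell\to0}\ell^kJ_{Q_1}(X,\ell^\nu)$ when $X$ is the Mat\'ern field. Its restriction to $\R^k$ is the $k$-dimensional Mat\'ern field. So $c_*$ depends neither on $d$ nor on $\psi$.
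\end{proof}

Define
\begin{equation}\label{e:kappa}
\theta=\frac k{k+\nu},\qquad\kappa=\kappa_{k,\nu}=\min_{a>0}\bigl(a+c_*a^{-k/\nu}\bigr).
\end{equation}
By scaling, $\inf_{a>0}(xa+c_*a^{-k/\nu})=\kappa x^\theta$ for $x\ge0$.

\begin{corollary}\label{c:lower}
For every nonnegative $m\in L^1(K)$ and all continuous $f_\ell\ge0$,
\[
\liminf_{\ell\to0}\Bigl[\ell^kJ_K(Y_\ell,f_\ell)+\int_Kf_\ell\,m\,dt\Bigr]\ge\kappa\int_Km^\theta\,dt.
\]
If $X_1=0$, this remains true with $X$ replaced by $X(\lambda_\ell\,\cdot)$, where $\lambda_\ell\to1$.
\end{corollary}

\begin{proof}
By monotone convergence we may take $m=\sum_ix_i\one_{B_i}$, a finite sum with $x_i>0$ and with disjoint $B_i$ of positive volume. Suppose the lower limit is finite. Along a subsequence attaining it, the averages of $f_\ell$ over the $B_i$ converge to finite limits $a_i$. Apply Theorem \ref{t:gamma}(a) with $a_i+\delta$ in place of $a_i$. The lower limit is then at least $\sum_i|B_i|(\kappa x_i^\theta-\delta x_i)$, and we let $\delta\to0$.

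The field enters this argument only through Lemma \ref{l:compare}(b), hence only through \eqref{e:sl}. Dilation by $\lambda_\ell$ preserves \eqref{e:sl}.
\end{proof}

\section{Optimal measures and the second order term}\label{s:main}

We add a nondegeneracy assumption.

\medskip\noindent
\textbf{(A3)} $\Var\int X\,d\eta>0$ for every nonzero finite signed measure $\eta$ on $K$.

\medskip
This is automatic when $X_1=0$: a measure of variance zero would have an entire Fourier transform vanishing on an open subset of $\R^d$.

By (A3) and the Hahn--Banach theorem, the RKHS $\cH$ of $Y$ is dense in $C(K)$. Hence $\Psi_{K_1,K_2}(u;r)>0$, and the problem
\[
D_{K_1,K_2}(r)=\min\{\|w\|^2:\ w\in\cH,\ w\ge g\}
\]
has a strictly feasible point. Let $h$ be its solution. Lagrange duality \cite[Section 8.6]{Lu} provides a finite measure $\mu\ge0$ on $K$ such that
\begin{equation}\label{e:kkt}
(h,w)_\cH=\int w\,d\mu\ \text{ for all }w\in\cH,\qquad h\ge g,\qquad h=g\ \ \mu\text{-a.e.}
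\end{equation}
Conversely, \eqref{e:kkt} implies that $h$ is the solution, and by (A3) it determines $\mu$. We call $\mu$ the optimal measure. Up to normalization, its restrictions to $K_1$ and $K_2$ are the measures in the dual problem of \cite{AS}. Write
\[
\mu(dt)=m(t)\,dt+\mu_{\rm sing}(dt)
\]
for its Lebesgue decomposition on $M$.

Choose $\ell_u\to0$ so that
\begin{equation}\label{e:ell}
u\,\sigma(\ell_u)\,\ell_u^k\to1\qquad(u\to\infty).
\end{equation}
Then $\ell_u^{-k}$ is regularly varying with index $\theta$. If $\sigma(\ell)=\sigma_0\ell^\nu$, we may take $\ell_u^{-k}=(\sigma_0u)^\theta$.

\begin{theorem}\label{t:main}
Let $K_1,K_2$ be disjoint compact sets, let $0<r\le1$, and assume (A1)--(A3). Then, as $u\to\infty$,
\[
\log\Psi_{K_1,K_2}(u;r)=-\frac{u^2}2D_{K_1,K_2}(r)-\Bigl(\kappa_{k,\nu}\int_Km(t)^\theta\,dt+o(1)\Bigr)\ell_u^{-k}.
\]
\end{theorem}

\begin{proof}
Write $\ell=\ell_u$, and let
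\[
\Xi_u=\ell^k\Bigl(-\log\Psi_{K_1,K_2}(u;r)-\frac{u^2}2\|h\|^2\Bigr).
\]
By \eqref{e:kkt}, every $w\in\cH$ satisfies
\begin{equation}\label{e:expand}
\tfrac12\|w\|^2=\tfrac12u^2\|h\|^2+u\int(w-ug)\,d\mu+\tfrac12\|w-uh\|^2.
\end{equation}

Let $w_u$ be the conditional mean in Theorem \ref{t:exact} with $G=ug$, and put $f_u=(w_u-ug)/\sigma(\ell)\ge0$. By \eqref{e:expand} and \eqref{e:ell},
\begin{equation}\label{e:Xi}
\Xi_u\ge\ell^kJ_K(Y_\ell,f_u)+(1+o(1))\int f_u\,d\mu.
\end{equation}
Since $\mu\ge m\,dt$, Corollary \ref{c:lower} gives $\liminf\Xi_u\ge\kappa\int m^\theta\,dt$.

For the other direction, take a strictly positive $a\in\cH$ and use $w=uh+\sigma(\ell)a$ in \eqref{e:exact}. Then $w-ug\ge\sigma(\ell)a$, so \eqref{e:expand} and Theorem \ref{t:gamma}(b) give
\begin{equation}\label{e:test}
\limsup\Xi_u\le\int a\,d\mu+c_*\int_Ka^{-k/\nu}\,dt.
\end{equation}
Since $\cH$ is dense in $C(K)$, this holds for all positive continuous $a$. It then holds for every Borel $a$ with values in $[1/n,n]$. Indeed, such a function is a $(\mu+dt)$-a.e.\ limit of continuous functions with values in that interval.

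Take $a=1/n$ on a set of volume zero that carries $\mu_{\rm sing}$. Elsewhere let $a(t)$ minimize $m(t)a+c_*a^{-k/\nu}$ over $[1/n,n]$. This minimum is at most $m(t)+c_*$, and it decreases to $\kappa m(t)^\theta$ as $n\to\infty$. By dominated convergence, the right side of \eqref{e:test} tends to $\kappa\int m^\theta\,dt$.
\end{proof}

For a finite collection of such pairs, $\Psi_\cC$ is within a constant factor of the largest $\Psi_{K_1,K_2}$. The same expansion therefore holds, with the integral minimized over the pairs that attain $D_\cC(r)$. The form of the answer, in which the singular part of $\mu$ plays no role, resembles Zador's theorem on quantization; see \cite{GL}.

The proof also shows how far the conditioned field stays from the two barriers. In \cite[Theorem 2.7]{AS} its shape is found up to an error $o(u)$. Where $m>0$, the mean distance to the barrier turns out to be $\theta\kappa\,m(t)^{\theta-1}\sigma(\ell_u)$, in the following averaged sense.

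\begin{corollary}
Under the assumptions of Theorem \ref{t:main}, for every Borel set $B\subset K$,
\[
\frac1{\sigma(\ell_u)}\int_BE\bigl(Y(t)-ug(t)\bigm|Y>ug\text{ on }K\bigr)\,\mu(dt)\longrightarrow\theta\kappa\int_Bm^\theta\,dt.
\]
\end{corollary}

\begin{proof}
The left side is $\int_Bf_u\,d\mu$. By \eqref{e:Xi}, Corollary \ref{c:lower} and Theorem \ref{t:main},
\[
\ell^kJ_K(Y_\ell,f_u)+\int f_u\,d\mu\to\kappa\int m^\theta\,dt.
\]
Apply Corollary \ref{c:lower} to $(1+x\one_B)m$, with $|x|<1$, and subtract this limit. We get
\[
\liminf_{u\to\infty}\ x\int_Bf_u\,d\mu\ge\kappa\bigl((1+x)^\theta-1\bigr)\int_Bm^\theta\,dt.
\]
Divide by $x$ and let $x\to0$ from each side.
\end{proof}

\begin{example}
Let $X$ be standard fractional Brownian motion of index $\nu<1/2$, let $K_1=[t_0,t_1]$ with $0<t_0<t_1$, and let $K_2=\emptyset$. Splitting the harmonizable representation at $|\xi|=1$ gives (A1), with $\sigma(\ell)=\sigma_0\ell^\nu$ and $\sigma_0^2=2^{2\nu-1}\Gamma(1+\nu)/\Gamma(1-\nu)$. A measure of variance zero has a constant Fourier transform, so (A3) holds because $0\notin K_1$.

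The probability measure of least energy $\sigma_*^2$ on $K_1$ has a density $p$, given explicitly by Hashorva and Novikov \cite[Example 2.7]{HN}. Thus $m=p/\sigma_*^2$, and
\[
\lim_{u\to\infty}u^{-\frac1{1+\nu}}\Bigl(\log P\bigl(\min\nolimits_{K_1}X>u\bigr)+\frac{u^2}{2\sigma_*^2}\Bigr)=-\kappa_{1,\nu}\int_{t_0}^{t_1}\Bigl(\frac{\sigma_0p(t)}{\sigma_*^2}\Bigr)^{\frac1{1+\nu}}dt.
\]
This replaces the two-sided bound of \cite[Proposition 2.2]{DHN} by a limit.
\end{example}

\begin{example}\label{ex:airy}
Let $-z_1=-2.338\ldots$ be the largest zero of the Airy function. We show that $\kappa_{1,1/2}=z_1$. This constant is classical for Brownian motion above a curved barrier \cite{Gr,FS}.

Take the process with covariance $e^{-|t|}$, with $K_1=[0,\tau]$ and $K_2=\emptyset$. Then $\mu=(\delta_0+\delta_\tau+dt)/2$ satisfies \eqref{e:kkt}, and Theorem \ref{t:main} gives
\[
-\log P\bigl(\min\nolimits_{K_1}X>u\bigr)=\frac{u^2}2+\frac{\tau u^2}4+(\kappa_{1,1/2}\,\tau+o(1))(u/2)^{2/3}.
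\]
The same probability equals $(\sqrt\varphi,e^{-\tau A}\sqrt\varphi)$ in $L^2(u,\infty)$. Here $\varphi$ is the standard normal density, and $A=-\partial_x^2+x^2/4-1/2$ with a Dirichlet condition at $u$. The substitution $x=u+(u/2)^{-1/3}y$ turns $A$ into
\[
\frac{u^2}4-\frac12+(u/2)^{2/3}\Bigl(-\partial_y^2+y+\tfrac14(u/2)^{-4/3}y^2\Bigr).
\]
The lowest eigenvalue of the operator in parentheses tends to $z_1$, and its positive ground state tends in $L^2$ to a multiple of $\operatorname{Ai}(y-z_1)$.

Bound the inner product above using the norm of $e^{-\tau A}$. Bound it below by the ground state term, integrating only over $0<y<1$. This gives $|\kappa_{1,1/2}-z_1|\,\tau\le C$, with $C$ independent of $\tau$. Now let $\tau\to\infty$.
\end{example}

\section{Isotropic random fields}\label{s:iso}

In this section $d\ge2$, $0<r<1$, and $X$ is stationary and isotropic, with covariance $R(|t-s|)$. All the fields considered satisfy (A3) on every compact set. We assume that the largest radius $\rho_T$ of a ball in $T$ is positive.

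Let $S_\rho$ be the sphere of radius $\rho$ about the origin, let $\pi_\rho$ be the uniform probability measure on it, and let $D(\rho)=\Var\int X\,d\pi_\rho$. Substitution in \eqref{e:kkt} shows that the optimal measure for the pair $(S_\rho,\{0\})$ is $m_1(\rho)\pi_\rho+m_2(\rho)\delta_0$, where
\[
m_2(\rho)=\frac{(R(\rho)-rD(\rho))_+}{R(0)D(\rho)-R(\rho)^2},\qquad m_1(\rho)=\frac{1+m_2(\rho)R(\rho)}{D(\rho)}>0.
\]
The corresponding rate, found in \cite[Theorem 4.1]{AS}, is
\begin{equation}\label{e:M}
M_\rho=m_1(\rho)-rm_2(\rho)=\frac1{D(\rho)}+\frac{(R(\rho)-rD(\rho))_+^2}{D(\rho)\,(R(0)D(\rho)-R(\rho)^2)}.
\end{equation}
It is continuous in $\rho$, and it tends to infinity as $\rho\to0$ because $r<1$. Let $D_*$ be its minimum over $(0,\rho_T]$, and let $\cR$ be the compact set of minimizing radii.

\begin{theorem}\label{t:spheres}
Assume (A1) with $X_1=0$, and take $k=d-1$ in \eqref{e:kappa} and \eqref{e:ell}.

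(a) As $u\to\infty$,
\[
\log\Psi_{\rm sp;c}(u;r)=-\frac{u^2}2D_*-\Bigl(\kappa_{d-1,\nu}\min_{\rho\in\cR}m_1(\rho)^\theta|S_\rho|^{1-\theta}+o(1)\Bigr)\ell_u^{-(d-1)}.
\]

(b) The same expansion holds for $\Psi_{\rm sp}(u;r)$ if $R$ is $C^\infty$ on $(0,\infty)$ and
\begin{equation}\label{e:centered}
D_{S_\rho,\{s\}}(r)>D_*\qquad\text{whenever }0<|s|<\rho\le\rho_T.
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{t:main}, applied to one ball in $T$, gives the lower bound on both probabilities. For the upper bound let
\[
p_u(\rho,s)=P\bigl(X\ge u-1/u\text{ on }S_\rho,\ X(s)\le ru+1/u\bigr).
\]
The paths of $X$ are H\"older continuous with some exponent $\alpha>0$. By Fernique's theorem, their H\"older norm on $T$ exceeds $u^2$ with probability at most $e^{-u^3}$ for large $u$. Take a net of mesh $u^{-4/\alpha}$ in the set of admissible centers, radii and interior points. The union bound and stationarity give
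\begin{equation}\label{e:net}
\Psi(u;r)\le u^Cp_u(\rho_u,s_u)+e^{-u^3}
\end{equation}
for some $|s_u|\le\rho_u\le\rho_T$. Here $\Psi$ is the probability in question, and $s_u=0$ in case (a). It suffices to argue along sequences for which $(\rho_u,s_u)$ has a limit $(\rho,s)$.

By \eqref{e:net} and the lower bound, $-\log p_u(\rho_u,s_u)\le(1+o(1))u^2D_*/2$. In particular $|s_u|<\rho_u$. Theorem \ref{t:exact} supplies functions $w_u$, in the RKHS of $X$ on the ball of radius $\rho_T$, that satisfy the constraints in $p_u$ and have $\|w_u\|^2\le(1+o(1))u^2D_*$. Weak convergence in this space implies uniform convergence. So a weak limit point of $w_u/u$ is feasible for $(S_\rho,\{s\})$ and has squared norm at most $D_*$. As $r<1$, this forces $|s|<\rho$. Using \eqref{e:centered} in case (b), we conclude that $s=0$ and $\rho\in\cR$.

Let $\mu_u$ be the optimal measure for $(S_{\rho_u},\{s_u\})$. We claim that its total mass is bounded, and that on the sphere it has a density with respect to $\pi_{\rho_u}$ that converges uniformly to $m_1(\rho)$. In case (a) this is clear.

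In case (b), consider the covariance operator on $L^2(\pi_\rho)$. Its eigenvalue on the spherical harmonics of degree $l$ is a fixed multiple of the integral of $(\rho|\xi|)^{2-d}\mathsf J_{l+d/2-1}(\rho|\xi|)^2$ against the spectral measure. Here $\mathsf J_n$ is the Bessel function, which satisfies
\[
\mathsf J_n(x)=\Bigl(\frac2{\pi x}\Bigr)^{1/2}\Bigl(\cos\bigl(x-\tfrac{n\pi}2-\tfrac\pi4\bigr)+O\bigl((n+1)^2/x\bigr)\Bigr),\qquad x\ge(n+1)^2.
\]
Integrating over $C(l+1)^3\le|\xi|\le2C(l+1)^3$, for a large $C$, bounds the eigenvalue below by a multiple of a fixed negative power of $l+1$, locally uniformly in $\rho$. Moreover, $R(|\rho_ux-s_u|)-R(\rho_u)\to0$ in $C^\infty(S_1)$. Expanding in spherical harmonics, we find continuous functions $\omega_u$ on $S_{\rho_u}$ with
\[
\int R(|t-t'|)\,\omega_u(t')\,\pi_{\rho_u}(dt')=R(|t-s_u|)=:R_u(t),\qquad t\in S_{\rho_u},
\]
that converge uniformly to $R(\rho)/D(\rho)$. Set
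\[
m_{2,u}=\frac{\bigl(D(\rho_u)^{-1}\int R_u\,d\pi_{\rho_u}-r\bigr)_+}{R(0)-\int R_u\omega_u\,d\pi_{\rho_u}}.
\]
Then $m_{2,u}\to m_2(\rho)$, so $D(\rho_u)^{-1}+m_{2,u}\omega_u\to m_1(\rho)>0$ uniformly. For large $u$, the measure with this density on the sphere and with mass $m_{2,u}$ at $s_u$ is nonnegative and satisfies \eqref{e:kkt}. It is therefore $\mu_u$, and the claim is proved.

The rate of the pair $(S_{\rho_u},\{s_u\})$ is at least $D_*$. Theorem \ref{t:exact} with $G=ug-1/u$, together with \eqref{e:expand}, now gives a continuous $f\ge0$ such that
\[
-\log p_u(\rho_u,s_u)\ge\frac{u^2}2D_*+(m_1(\rho)+o(1))\,u\int f\,d\pi_{\rho_u}+J_{S_{\rho_u}}(X,f)-O(1).
\]
Dilate $S_{\rho_u}$ onto $S_\rho$ and apply Corollary \ref{c:lower} with $m=m_1(\rho)/|S_\rho|$. Since $\log u=o(\ell_u^{-k})$, the upper bound follows from \eqref{e:net}.
\end{proof}

Two covariance functions serve as the running examples in \cite{AS}, namely $e^{-t}$ and $e^{-t^2}$. For the first one, in the plane, we can prove \eqref{e:centered}. The proof uses the mixtures of a point mass and the uniform measure that \cite{AS} introduced for numerical experiments. The additional step is to compare with a smaller circle.

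\begin{theorem}\label{t:OU}
Let $d=2$ and $R(t)=e^{-t}$. Then \eqref{e:centered} holds for every $T$ and every $0<r<1$. Consequently, both $\log\Psi_{\rm sp}(u;r)$ and $\log\Psi_{\rm sp;c}(u;r)$ equal
\[
-\frac{u^2}2D_*-\Bigl(z_1\min_{\rho\in\cR}\bigl(2\pi\rho\,m_1(\rho)^2\bigr)^{1/3}+o(1)\Bigr)u^{2/3}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:spheres} and Example \ref{ex:airy}, only \eqref{e:centered} needs proof. Let $s=(b\rho,0)$ with $0<b<1$. For $0\le\alpha<1$ put
\[
\eta=(1-\alpha)\pi_\rho+\alpha\delta_{(\rho,0)},
\]
and define $\rho'\in(0,\rho]$ by $1-e^{-2\rho'}=(1-\alpha^2)(1-e^{-2\rho})$. The ratio $(1-e^{-x\rho'})/(1-e^{-x\rho})$ is nondecreasing in $x$, and chords of the unit circle have length at most $2$. Hence $1-D(\rho')\le(1-\alpha^2)(1-D(\rho))$, that is,
\begin{equation}\label{e:dom1}
\Var\int X\,d\eta=D(\rho)+\alpha^2(1-D(\rho))\le D(\rho').
\end{equation}
We will choose $\alpha$ so that also
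\begin{equation}\label{e:dom2}
\int R(|t-s|)\,\eta(dt)>R(\rho').
\end{equation}

These two inequalities suffice. Indeed, with $m_i=m_i(\rho')$, weak duality gives
\[
D_{S_\rho,\{s\}}(r)\ge2(m_1-rm_2)-\Var\Bigl(m_1\int X\,d\eta-m_2X(s)\Bigr)\ge M_{\rho'}.
\]
The last inequality is strict if $m_2>0$. If $m_2=0$, then by \eqref{e:M} the derivative of $M$ at $\rho'$ equals $(1/D)'(\rho')>0$, so $M_{\rho'}>D_*$. In both cases \eqref{e:centered} follows.

To prove \eqref{e:dom2}, let $\Theta$ be uniform on $[0,2\pi]$ and set
\[
Z=1-|1-be^{i\Theta}|,\qquad v=1-Ee^{\rho Z},\qquad A=e^{\rho b}-1+v,\qquad B=e^{2\rho}-1.
\]
After multiplication by $e^\rho$, \eqref{e:dom2} reads
\[
1-v+\alpha A>(1+\alpha^2B)^{1/2}.
\]
If $v<0$, take $\alpha=0$. If $v\ge0$, take $\alpha=A/B$; this lies in $(0,1)$ because $0<A\le e^\rho-e^{-\rho}<B$. Since $\sqrt{1+x}\le1+x/2$, it remains to prove that $2vB<A^2$ when $v\ge0$.

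Parseval's identity gives $E|1-be^{i\Theta}|^p=\sum_{n\ge0}\binom{p/2}n^2b^{2n}$. At $b=1$ the sum is $4/\pi$ for $p=1$ and $32/(3\pi)$ for $p=3$. Bounding $b^{2n}$ by $b^4$ for $n\ge2$, we obtain
\[
EZ\ge-\frac{b^2}4-\frac{b^4}{40},\qquad EZ^2=b^2+2EZ\ge\frac{b^2}2-\frac{b^4}{20},\qquad EZ^3\ge-\frac{b^4}4.
\]
From $e^x\ge1+x+x^2/2+x^3/6$ it follows that
\begin{equation}\label{e:V}
V:=\frac{4v}{\rho b^2}\le1-\rho+b^2\Bigl(\frac{1+\rho}{10}+\frac{\rho^2}6\Bigr).
\end{equation}
The right side is negative at $\rho=2$. Since $v$ is concave in $\rho$ and vanishes at $0$, the assumption $v\ge0$ forces $\rho<2$.

Put $\beta=2\rho/B$. The function $(\rho\coth\rho-1)/\rho^2$ is decreasing and exceeds $1/4$ at $\rho=2$. Therefore
\[
\beta-1+\rho=\rho\coth\rho-1\ge\rho^2/4.
\]
Suppose that $2vB\ge A^2$. As $A^2\ge\rho^2b^2(1+\rho b)+2v\rho b$, this gives $V\ge\beta(1+\rho b+bV/2)$. Thus $V\ge\beta$, and so $V\ge\beta+b\beta(\rho+\beta/2)$. Comparing with \eqref{e:V} and using $b<1$, we get
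\begin{equation}\label{e:false}
\frac{1+\rho}{10}-\frac{\rho^2}{12}\ge\beta\Bigl(\rho+\frac\beta2\Bigr).
\end{equation}
For $\rho\le1$ we have $\beta>1/5$ and $\rho+\beta/2\ge(1+\rho)/2$, so \eqref{e:false} fails. For $1\le\rho\le2$ its left side is at most $7/60$. On that interval $\beta\rho$ is decreasing, so $\beta\rho\ge8/(e^4-1)>7/60$, and \eqref{e:false} fails again. This contradiction completes the proof.
\end{proof}

We do not know whether \eqref{e:centered} holds for all Mat\'ern fields.

The covariance $e^{-t^2}$ is too smooth for (A1). For centered holes its second term has a different form, and depends neither on $r$ nor on $T$. The proof counts modes, as is usual for small deviations of very smooth processes; compare \cite{AILZ}.

\begin{theorem}
Let $d\ge2$ and $R(t)=e^{-t^2}$. Then
\[
\log\Psi_{\rm sp;c}(u;r)=-\frac{u^2}2D_*-\Bigl(\frac{2^d}{d!}+o(1)\Bigr)\frac{(\log u)^d}{(\log\log u)^{d-1}}.
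\]
\end{theorem}

\begin{proof}
On $S_\rho$, expand $X=\sum_{l\ge0}\sum_{i\le N_l}\sqrt{\lambda_l}\,Z_{li}e_{li}$ in spherical harmonics that are orthonormal in $L^2(\pi_\rho)$. The $Z_{li}$ are independent standard normal variables, $N_l\sim2l^{d-2}/(d-2)!$, and $\sup|e_{li}|\le\sqrt{N_l}$. The Funk--Hecke formula gives
\[
\lambda_l=\Gamma(d/2)\,e^{-2\rho^2}\rho^{2-d}I_{l+d/2-1}(2\rho^2).
\]
Thus $\log\lambda_l=-l\log l+O(l+1)$, locally uniformly in $\rho>0$.

Let $l_u=\lfloor2\log u/\log\log u\rfloor$ and $n=\sum_{l\le l_u}N_l$. Uniformly for $l\le2l_u$,
\[
\log(u\sqrt{\lambda_l})=(1-l/l_u+o(1))\log u,
\]
while $u\sqrt{\lambda_l}\le e^{-l}$ for $l>2l_u$ and large $u$. Hence
\[
\Lambda:=\sum_{l\le l_u}N_l\log(u\sqrt{\lambda_l})\sim\frac2{d!}\,l_u^{d-1}\log u\sim\frac{2^d}{d!}\,\frac{(\log u)^d}{(\log\log u)^{d-1}}.
\]
Both $\log u$ and $n\log n$ are $o(\Lambda)$.

For the lower bound, fix $\rho\in\cR$ and let $K=S_\rho\cup\{0\}$. Use $w=uh+a/u$ in \eqref{e:exact}, where $a\in\cH$ and $a\ge1$. This gives
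\[
-\log\Psi_{\rm sp;c}(u;r)\le u^2D_*/2+\phi_K(X,1/u)+O(1).
\]
By the correlation inequality, the center adds $O(\log u)$ to the small ball term. On the sphere, $\sup|X|\le1/u$ as soon as
\[
|Z_{li}|\le\bigl(2u\sqrt{\lambda_l}\,(l+1)^2N_l^{3/2}\bigr)^{-1}\quad\text{for all }l,i.
\]
Bound $-\log P(|Z_{li}|\le y)$ by $\log_+(1/y)+C$ when $l\le2l_u$, and by $C/y$ when $l>2l_u$. Summing gives $\phi_K(X,1/u)\le(1+o(1))\Lambda$.

For the upper bound, \eqref{e:net} and the argument after it still apply. So we need only bound $p_u(\rho,0)$ uniformly for $\rho\le\rho_T$ near $\cR$. As in \cite{WCS}, apply the Cameron--Martin formula with shift $uh$. After the shift, $Y\ge-1/u$ on the support of $\mu$, and hence $Y\ge|Y|-2/u$ there. Therefore
\[
p_u(\rho,0)\le Ce^{-u^2D_*/2}\,E\exp\Bigl(-um_1(\rho)\int|X|\,d\pi_\rho\Bigr).
\]
Each of the $n$ coefficients with $l\le l_u$ satisfies $\sqrt{\lambda_l}\,|Z_{li}|\le\sqrt n\int|X|\,d\pi_\rho$. Averaging these inequalities and using $Ee^{-y|Z_{li}|}\le1/y$, we bound the expectation by
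\[
\prod_{l\le l_u}\Bigl(\frac{n^{3/2}}{um_1(\rho)\sqrt{\lambda_l}}\Bigr)^{N_l}=e^{-(1+o(1))\Lambda}.\qedhere
\]
\end{proof}

\end{document}
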